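\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact Decision Risk and Optimal Sampling Cost\\ in Zero-Noise Extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zero-noise extrapolation (ZNE) is often used to choose the best of several circuits. We determine the worst-case number of shots that this choice requires, for stochastic noise with at most $\Lambda$ expected faults per unamplified run. Policies may choose noise scales adaptively and process the outcomes arbitrarily. For two candidates, the minimax failure probability is exactly a binomial tail at every budget. A linear program supplies the optimal coefficients and shot allocation, with no Gaussian approximation and no assumed bound on the mitigated margins.

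We then evaluate the optimum. With $N$ shots per candidate, the smallest resolvable ideal gap is $N^{-\kappa}$ up to powers of $\log N$, uniformly in $\Lambda$, where $\kappa=(\varphi-\sin\varphi\cos\varphi)/\pi$ and $\cos^2\varphi=\min\{1,\pi^2\Lambda/\log N\}$. The same formula gives the minimax estimation error of ZNE. A fixed gap therefore costs $e^{(\pi^2+o(1))\Lambda}$ shots, even under independent bit flips, whereas probabilistic error cancellation of known Pauli noise costs $O(e^{4\Lambda})$. If only odd integer scales are available, reliable selection is possible exactly when $\Lambda<\pi/2$.
\end{abstract}

\section{Introduction}

ZNE runs a circuit at amplified noise levels and infers its noiseless expectation value \cite{Temme2017,LiBenjamin2017,Cai2023}. When the inferred values are used to select a circuit, the relevant loss is the probability of a wrong selection. Scavino Alfaro \cite{Scavino2026} developed this viewpoint and derived extrapolation coefficients that maximize a certified Gaussian decision rate.

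That result leaves three questions open. The design requires positive lower bounds on the mitigated margins, and these depend on the unknown bias. Its rate belongs to a Gaussian surrogate and need not be the rate of the shot record. Finally, it optimizes within a Richardson family, and the accompanying lower bound is not matched by a rule. The cost of the best possible decision is therefore undetermined. We answer all three questions, in the minimax sense, for stochastic noise of bounded total rate.

\paragraph{A minimal example.}
Two candidates prepare $|-\rangle$ and $|+\rangle$ and measure $X$, so their ideal gap is $2$. Each fault applies the phase gate $S$, and the number of faults is Poisson with mean $t$. The noisy gap is
\[
2\Re\sum_{k\ge0}e^{-t}\frac{(it)^k}{k!}=2e^{-t}\cos t .
\]
Let the device have $t=\pi/2$. At scales $1,2,3$ the gaps are $0,-2e^{-\pi},0$. Least-squares linear extrapolation has weights $(4,1,-2)/3$ and margin $-2e^{-\pi}/3$, so its failure probability tends to one as shots are added. At every odd scale, both candidates return fair coins. Thus the largest possible ideal gap does not certify a mitigated margin. A guarantee has to account for all responses that the noise can produce.

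\paragraph{Contribution and roadmap.}
We identify the single quantity that governs the decision: the smallest noisy signal compatible with a given ideal value. It gives the exact two-candidate risk, and its dual gives the optimal design (Theorem~\ref{thm:exact}). It also determines the cost for any number of candidates (Proposition~\ref{prop:many}). Our main result evaluates this quantity for all noise rates and budgets (Theorem~\ref{thm:main}). Two consequences for the optimal budget $B^\star$ at gap $\Delta$ are
\begin{align*}
\log B^\star&=\pi^2\Lambda+O(\Lambda^{1/3}\log^{2/3}\Lambda)
&&(\Delta\text{ fixed},\ \Lambda\to\infty),\\
B^\star&=\Delta^{-2}\exp\!\Big[4\sqrt{2\Lambda\log(1/\Delta)}+O(\log\log(1/\Delta))\Big]
&&(\Lambda\text{ fixed},\ \Delta\to0).
\end{align*}
Each formula is both a lower bound for every policy and an upper bound attained by a specified one.

Section~\ref{sec:model} defines the model and Section~\ref{sec:design} solves the design problem. Section~\ref{sec:resolution} proves the main theorem. Sections~\ref{sec:cost} and~\ref{sec:odd} treat the comparison with probabilistic error cancellation (PEC) and the restriction to odd scales. All results are analytic, and all logarithms are natural.

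\section{Relation to prior work}

\paragraph{Decision-aware mitigation.}
The closest work is Ref.~\cite{Scavino2026}; see also the later study \cite{Scavino2026Validation}. Theorem~7.1 of Ref.~\cite{Scavino2026} gives a second-order cone program for Richardson coefficients, assuming certified margins and a covariance model. As noted there, the margin hypothesis forces each margin to be constant over the coefficient family. Theorem~D.1 of the same paper is a two-point converse for non-adaptive allocations. Here the margin is derived from the noise model, adaptive policies are included, and the two-candidate upper and lower bounds coincide. Our criterion is the worst case over instances, whereas that cone program uses the covariance of one instance.

\paragraph{Finite-shot extrapolation.}
Krebsbach et al.\ optimize Richardson nodes and allocations \cite{Krebsbach2022}. Mohammadipour and Li bound the bias and variance of polynomial ZNE for general Lindblad noise \cite{Mohammadipour2025}. For sufficiently weak noise, they state a sufficient budget of order $\Delta^{-2-c}$ per node at accuracy $\Delta$, with $c>0$ set by the scale range. Other work treats the mean-squared-error crossover for fixed Richardson rules \cite{Scavino2026Boundary}, minimax-regret shrinkage in Gaussian polynomial models \cite{Li2026}, and responses that a finite grid cannot identify \cite{Kumar2026}. Those analyses concern specified estimators, response models or grids. We optimize over all estimators and scales, in a noise class narrower than that of Ref.~\cite{Mohammadipour2025}. The expansion in the number of faults that we use is standard \cite{Cai2021,Cai2023}.

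\paragraph{General sampling limits.}
Exponential lower bounds for broad classes of mitigation protocols follow from the loss of distinguishability under noise \cite{Takagi2022,Takagi2023,Tsubouchi2023,Quek2024}. They cover PEC as well as ZNE, so they do not isolate the cost of relying on noise amplification. To our knowledge, the optimal exponent for ZNE has not been determined before.

\paragraph{Duality and analytic continuation.}
Reducing convex estimation and testing problems to a hardest pair is classical \cite{Donoho1994,GJN2015}, as is sampling in proportion to absolute coefficients \cite{Elfving1952}. Section~\ref{sec:design} adapts these ideas and combines them with best-arm identification \cite{EvenDar2006,Mannor2004}. Polyanskiy, Suresh and Wu \cite{PSW2017} and Polyanskiy and Wu \cite{PW2019} evaluate related linear programs through generating functions and the three-lines theorem, and we follow that strategy. The additional difficulty here is that observations begin only at $t=\Lambda$. We encode this restriction by a cotangent weight, and apply the resulting inequality to both the primal and the dual problem. The two applications give the same exponent. Stable extrapolation in other analytic classes is studied in Refs.~\cite{Demanet2019,Batenkov2019}.

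\section{Fault counts and noise responses}
\label{sec:model}

Each candidate $i\in\{0,\ldots,n-1\}$ is a circuit followed by a fixed measurement. Its objective outcome is normalized to $Y\in[-1,1]$, and its ideal mean $F_i$ is to be minimized. At noise scale $\lambda\ge1$, the ideal operations are interleaved with channels
\begin{equation}\label{eq:noise}
\exp[\lambda\nu_j(\calJ_j-\mathrm{id})],\qquad \nu_j\ge0,\qquad \sum_j\nu_j\le\Lambda .
\end{equation}
The faults $\calJ_j$ are arbitrary quantum channels. Faults and rates may be unknown and may depend on the candidate. Pauli--Lindblad, depolarizing, dephasing and random-reset noise all have this form.

Write $t=\lambda\Lambda$ and define
\[
p_k(t)=e^{-t}\frac{t^k}{k!},\qquad
\calA=[-1,1]^{\{0,1,2,\ldots\}},\qquad
f_a(t)=\sum_{k\ge0}a_kp_k(t)\quad(a\in\calA).
\]

\begin{proposition}[Response class]\label{prop:response}
The mean outcome of candidate $i$ is $f_a(t)$ for some $a\in\calA$ with $a_0=F_i$. Conversely, every $a\in\calA$ occurs for a candidate with outcomes $\pm1$.
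\end{proposition}

\begin{proof}
Add an identity fault to make the total rate equal to $\Lambda$. Channel $j$ applies $\calJ_j$ a Poisson number of times with mean $\lambda\nu_j$. The total count is Poisson with mean $t$. Given that total, the individual counts are multinomial with probabilities $\nu_j/\Lambda$, which do not depend on $\lambda$. Let $a_k$ be the conditional mean of $Y$ given $k$ faults. For the converse, let each fault increment a counter. At count $k$, prepare an output qubit with $\langle Z\rangle=a_k$, and measure that qubit.
\end{proof}

The counter in this converse is unbounded. Appendix~\ref{app:pauli} replaces it by finitely many qubits with independent bit flips, at the cost of constant factors in the ideal and noisy signals.

\paragraph{Policies and risk.}
Fix a nonempty set $\calT\subseteq[\Lambda,\infty)$ of available noise levels. A \emph{policy} takes $B$ shots in total. Before each shot it chooses a candidate and a level $t\in\calT$, using all earlier outcomes and any randomization, and it receives a fresh outcome $Y$. It then returns a candidate $\hat\imath$. The policy knows $\Lambda$ and learns about the circuits only through these outcomes. This includes polynomial, exponential and Bayesian extrapolation with adaptive scales.

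For a tolerance $\Delta>0$, define the minimax risk and the resolution at failure probability $\alpha$ by
\begin{equation}\label{eq:risk}
R(B,n,\Delta)=\inf_{\rm policies}\ \sup_{\rm instances}\Prob\big[F_{\hat\imath}\ge\min_iF_i+\Delta\big],
\qquad
\Delta^\star=\inf\{\Delta>0:R(B,n,\Delta)\le\alpha\}.
\end{equation}
When every competitor has ideal gap at least $\Delta$, the event in Eq.~\eqref{eq:risk} is ordinary argmin failure.

\paragraph{The hardest response.}
For $0<\gamma\le1$ and $\eps\ge0$, put
\begin{equation}\label{eq:moduli}
\mu(\gamma)=\min_{a\in\calA,\ a_0\ge\gamma}\ \sup_{t\in\calT}|f_a(t)|,
\qquad
\omega(\eps)=\max\Big\{a_0:\ a\in\calA,\ \sup_{t\in\calT}|f_a(t)|\le\eps\Big\}.
\end{equation}
Both extrema are attained, because $\calA$ is compact in the product topology and each map $a\mapsto f_a(t)$ is continuous. The definitions and a rescaling of $a$ give
\begin{equation}\label{eq:inverse}
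\mu(\gamma)\le\eps\iff\gamma\le\omega(\eps),
\qquad\qquad
\omega(C\eps)\le C\omega(\eps)\quad(C\ge1).
\end{equation}
Constant sequences show that $\omega(\eps)\ge\eps$ for $\eps\le1$.

\section{Exact risk and decision-optimal design}
\label{sec:design}

A \emph{design} is a finitely supported real vector $c=(c_t)_{t\in\calT}$. Define
\begin{equation}\label{eq:margin}
\beta_k(c)=\sum_tc_tp_k(t),\qquad
D_\gamma(c)=\gamma\beta_0(c)-\sum_{k\ge1}|\beta_k(c)| .
\end{equation}
The first term of $D_\gamma$ is the signal from fault-free runs. The second is the largest opposing contribution from faulty runs.

\begin{lemma}[Optimal guaranteed margin]\label{lem:dual}
For $0<\gamma\le1$,
\begin{equation}\label{eq:lp}
\mu(\gamma)=\sup_{\|c\|_1\le1}D_\gamma(c).
\end{equation}
The supremum is attained when $\calT$ is finite.
\end{lemma}

\begin{proof}
We have $\sup_t|f_a(t)|=\sup_{\|c\|_1\le1}\sum_ka_k\beta_k(c)$. This pairing is bilinear, and it is continuous in each variable because $\sum_k|\beta_k(c)|\le\|c\|_1$. The set $\{a\in\calA:a_0\ge\gamma\}$ is compact and convex, so Sion's theorem \cite{Sion1958} exchanges the minimum and the supremum. If $\beta_0\ge0$, the minimum over $a$ is $D_\gamma(c)$. If $\beta_0<0$, both that minimum and $D_\gamma(c)$ are negative, whereas $c=0$ gives zero. Attainment for finite $\calT$ follows by compactness.
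\end{proof}

For finite $\calT$, Eq.~\eqref{eq:lp} is a linear program once slack variables are introduced for the absolute values. Omitting the terms $k>J$ changes its objective by at most $2^{-J}e^{\max\calT}$, since $\sum_k2^kp_k(t)=e^t$. Its inputs are only $\calT$ and $\gamma$, so it uses no fitting shots or ideal reference values.

\paragraph{Signed scores.}
Let $\|c\|_1=1$. To \emph{score} candidate $i$, draw $t$ with probability $|c_t|$ and take one shot. Round $Y$ randomly to a sign with conditional mean $Y$, and multiply by $\sgn c_t$. The score $Z\in\{-1,+1\}$ has mean $m_i=\sum_ka_{i,k}\beta_k(c)$, where $a_i\in\calA$ is the sequence of candidate $i$. Since $(a_i-a_j)/2\in\calA$,
\begin{equation}\label{eq:certificate}
D_{\Delta/2}(c)>0\ \text{ and }\ F_i-F_j\ge\Delta
\quad\Longrightarrow\quad m_i-m_j\ge2D_{\Delta/2}(c).
\end{equation}
One design thus certifies the margins of all $\Delta$-separated pairs in all instances.

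\subsection{Two candidates}

Let $S_B$ be a sum of $B$ independent signs of mean $m$, and put $\Psi_B(m)=\Prob[S_B<0]+\frac12\Prob[S_B=0]$. This function is continuous and nonincreasing in $m$.

\begin{theorem}[Exact minimax decision risk]\label{thm:exact}
For every $\calT$, every $B\ge1$ and every $0<\Delta\le2$,
\begin{equation}
R(B,2,\Delta)=\Psi_B\big(\mu(\Delta/2)\big).
\end{equation}
The optimal failure exponent is $-\frac12\log[1-\mu(\Delta/2)^2]$. For finite $\calT$, a non-adaptive policy attains the risk.
\end{theorem}

\begin{proof}
Write $\mu=\mu(\Delta/2)$. If $\mu=0$, guessing attains $\Psi_B(0)=1/2$. Otherwise take $\|c\|_1=1$ with $D=D_{\Delta/2}(c)>0$. At each shot, score a uniformly random candidate $i\in\{0,1\}$ and record the vote $(2i-1)Z$. Return candidate $0$ if the sum of the votes is positive and candidate $1$ if it is negative, breaking ties at random. The votes are independent signs of mean $(m_1-m_0)/2$. By Eq.~\eqref{eq:certificate}, the risk is at most $\Psi_B(D)$. Lemma~\ref{lem:dual} gives the upper bound and its attainment.

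For the lower bound, let $f$ be a response attaining $\mu$. For $\vartheta=\pm1$, give candidate $i$ sign outcomes with response $(2i-1)\vartheta f$. The ideal gap is at least $\Delta$, so success requires identifying $\vartheta$. If $\mu=0$, the two records have the same law. If $\mu>0$, take independent signs $V_1,\ldots,V_B$ of mean $\vartheta\mu$. When a policy requests $(i,t)$ at shot $j$, return $V_j$ times a fresh sign of mean $(2i-1)f(t)/\mu$. This reproduces the correct conditional law without using $\vartheta$.

Every adaptive policy is therefore a randomized test based on $V_1,\ldots,V_B$. Under the uniform prior on $\vartheta$, the optimal test is the likelihood-ratio test, which is majority vote. Its error is $\Psi_B(\mu)$. Cram\'er's theorem gives the exponent.
\end{proof}

\subsection{Many candidates and estimation accuracy}

We use two standard results. Median elimination finds, among $n$ arms with rewards in $[0,1]$, an arm whose mean is within $\theta$ of the best with probability at least $1-\alpha$, using $O(n\theta^{-2}\log(1/\alpha))$ samples \cite{EvenDar2006}. The Bretagnolle--Huber inequality states that every test between laws $\Prob$ and $\Prob'$ has error at least $\frac14e^{-\KL(\Prob\|\Prob')}$ under one of them. For adaptive sampling, this divergence is the expected sum of the per-shot divergences \cite[Chs.~14--15]{Lattimore2020}. Signs of means $y$ and $-y$ have divergence
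\begin{equation}\label{eq:kl}
y\log\frac{1+y}{1-y}\le3y^2\qquad(|y|\le1/2).
\end{equation}

\begin{proposition}[Resolution and accuracy]\label{prop:many}
Let $n\ge2$, $0<\alpha\le1/8$ and $\eps=\sqrt{n\log(1/\alpha)/B}\le1$. For a universal constant $C$,
\begin{equation}\label{eq:many}
\omega(\eps)/5\le\Delta^\star\le C\omega(\eps).
\end{equation}
For one candidate and $B\ge4$, the minimax root-mean-squared error for its ideal value lies between $\omega(B^{-1/2})/9$ and $\omega(B^{-1/2})$.
\end{proposition}

\begin{proof}
Apply median elimination to the scores of a design with $D=D_{\Delta/2}(c)>0$. There is a universal $C_0\ge1$ such that, if $D\ge C_0\eps$, then $B$ shots find $\hat\imath$ with $m_{\hat\imath}\le\min_im_i+D$ with probability at least $1-\alpha$. By Eq.~\eqref{eq:certificate}, this choice succeeds. Lemma~\ref{lem:dual} and Eq.~\eqref{eq:inverse} supply such a design whenever $2\omega(C_0\eps)<\Delta\le2$. Failure is impossible for $\Delta>2$. Hence $\Delta^\star\le2C_0\omega(\eps)$.

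The lower bound follows the change of measure in Ref.~\cite{Mannor2004}. Put $\Delta=\omega(\eps/5)$, and take a response with $f(0)=\Delta$ and $|f|\le\eps/5$ on $\calT$. Give candidate $0$ the zero response and all others the response $f$, with sign outcomes. Only the choice $0$ succeeds. Some candidate $j\ne0$ receives at most $B/(n-1)$ shots in expectation. Changing its response to $-f$ makes the choice $0$ fail. The divergence between the two records is at most
\[
\frac{3\eps^2B}{25(n-1)}\le\frac6{25}\log\frac1\alpha .
\]
The risk is thus at least $\alpha^{6/25}/4>\alpha$, and $\Delta^\star\ge\omega(\eps/5)\ge\omega(\eps)/5$.

For estimation, put $\eps=B^{-1/2}$. If $\omega(\eps)<\gamma\le1$, choose $\|c\|_1=1$ with $D_\gamma(c)>\eps$. The mean score divided by $\beta_0$ has root-mean-squared error at most $(\eps+\sum_{k\ge1}|\beta_k|)/\beta_0<\gamma$. If $\omega(\eps)=1$, use the estimate zero. Conversely, let $f$ attain $\omega(\eps)$. The records for $f$ and $-f$ have divergence at most $3$. Under one of them, the error is at least $\omega(\eps)$ with probability at least $e^{-3}/4>1/81$.
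\end{proof}

\section{Resolution at a fixed budget}
\label{sec:resolution}

We now allow every scale $\lambda\ge1$. The lower bounds then also hold for any smaller set of scales.

\begin{theorem}[Optimal resolution of ZNE]\label{thm:main}
Let $\Lambda>0$, $\calT=[\Lambda,\infty)$, $n\ge2$, $0<\alpha\le1/8$ and $N=B/[n\log(1/\alpha)]\ge e^4$. Define $\varphi\in[0,\pi/2)$ and $\kappa$ by
\begin{equation}\label{eq:kappa}
\cos^2\varphi=\min\Big\{1,\frac{\pi^2\Lambda}{\log N}\Big\},
\qquad
\kappa=\frac{\varphi-\sin\varphi\cos\varphi}{\pi}.
\end{equation}
There are universal constants $C_1,C_2>0$ such that
\begin{equation}\label{eq:main}
C_1(\log N)^{-3}N^{-\kappa}\le\Delta^\star\le C_2(\log N)^4N^{-\kappa}.
\end{equation}
The upper bound needs only the $\lceil3L^2\rceil$ Chebyshev nodes of $[\Lambda,\Lambda+L^2]$, where $L=\frac12\log N$. The same bounds hold for the minimax root-mean-squared error of one ideal value, with $N=B$.
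\end{theorem}

The exponent $\kappa$ is zero up to $N=e^{\pi^2\Lambda}$. It then increases toward the shot-noise value $1/2$. The proof uses the variational form
\begin{equation}\label{eq:H}
H(\Lambda,L)=\max_{0<x\le1/2}\big[(1-2x)L-\pi\Lambda\cot\pi x\big].
\end{equation}
The bracket is concave, with derivative $\pi^2\Lambda/\sin^2\pi x-2L$. For $L=\frac12\log N$, its maximum is therefore at $x=1/2-\varphi/\pi$, and substitution gives $H=\kappa\log N$. In particular, $H\ge0$, and $H>0$ exactly when $2L>\pi^2\Lambda$. By Proposition~\ref{prop:many}, the theorem reduces to the following estimate.

\begin{proposition}[Size of the hardest response]\label{prop:modulus}
Let $\Lambda>0$ and $L\ge2$. If $\calT\subseteq[\Lambda,\infty)$ contains the $\lceil3L^2\rceil$ Chebyshev nodes of $[\Lambda,\Lambda+L^2]$, then
\begin{equation}\label{eq:modulus}
\frac{e^{-H(\Lambda,L)}}{4L^3}\le\omega(e^{-L})\le42L^4e^{-H(\Lambda,L)} .
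\end{equation}
\end{proposition}

In its proof, write $H=H(\Lambda,L)$, $\eps=e^{-L}$ and $r=1-1/L$. The bracket in Eq.~\eqref{eq:H} at rate $r\Lambda$ equals $r$ times the bracket at rate $\Lambda$, plus $1-2x$. Hence, for every $\Lambda>0$,
\begin{equation}\label{eq:Hshift}
H(r\Lambda,L)\le H(\Lambda,L)+1 .
\end{equation}

\subsection{A weighted three-lines inequality}

For $d>0$, let $\Omega_d=\{s\in\mathbb C:\Re s>0,\ |s-d|>d\}$. The map $u=d/s$ sends $\Omega_d$ onto the strip $0<\Re u<1/2$. The imaginary axis corresponds to $\Re u=0$, and the circle $|s-d|=d$ to $\Re u=1/2$.

\begin{lemma}[Cotangent weight]\label{lem:strip}
Let $K$ be holomorphic near the closure of $\Omega_d$, with $K(s)e^{\sigma s}$ bounded on $\Omega_d$ for some real $\sigma$. Suppose $|K|\le A_0$ on the imaginary axis and $|K|\le A_1$ on the circle $|s-d|=d$, where $A_0,A_1>0$. Then, for $0<x=\Re u<1/2$,
\begin{equation}
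|K(d/u)|\le A_0^{1-2x}A_1^{2x}\exp\big[-\pi\sigma d\,\Re\cot\pi u\big].
\end{equation}
\end{lemma}

\begin{proof}
The difference $\pi\cot\pi u-1/u$ is bounded on the strip. Therefore
\[
K(d/u)\,e^{\pi\sigma d\cot\pi u}A_0^{2u-1}A_1^{-2u}
\]
is bounded and holomorphic there. The identity
\begin{equation}\label{eq:cot}
\Re\cot\pi(x+iy)=\frac{\sin2\pi x}{\cosh2\pi y-\cos2\pi x}
\end{equation}
shows that its modulus is at most one at every boundary point other than $0$ and $\infty$. For bounded holomorphic functions on a strip, the maximum principle permits finitely many exceptional boundary points \cite[Sec.~3.6]{Ransford1995}. The modulus is thus at most one throughout.
\end{proof}

\subsection{A lower bound for every design}

Suppose $\mu(\gamma)>e^{-L}$. Lemma~\ref{lem:dual} gives a design with $\|c\|_1\le1$, $\beta_0>e^{-L}/\gamma$ and $\sum_{k\ge1}|\beta_k|<\gamma\beta_0$. The entire function
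\[
Q(s)=\frac1{\beta_0}\sum_tc_te^{-st}=\frac1{\beta_0}\sum_{k\ge0}\beta_k(1-s)^k
\]
then satisfies
\begin{equation}\label{eq:Q}
|Q(s)|\le\gamma e^{L-\Lambda\Re s}\quad(\Re s\ge0),
\qquad
|Q(s)-1|\le\gamma|s-1|\quad(|s-1|\le1).
\end{equation}
Along the real axis, $Q$ must fall from one to nearly zero. We show that its derivative is too small for this when $\gamma$ is small.

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:modulus}]
If $\Lambda<1/L$, take $x=1/L$ in Eq.~\eqref{eq:H} and use $\pi\cot\pi x\le1/x$. This gives $H\ge L-3$, so $\omega(\eps)\ge\eps\ge e^{-H-3}\ge e^{-H}/(4L^3)$.

Now let $\Lambda\ge1/L$ and $\gamma=e^{-H}/(4L^3)$, and suppose $\omega(\eps)<\gamma$. By Eq.~\eqref{eq:inverse}, a function $Q$ as above exists. Put $K(s)=Q'(s+1/L)$. Differentiating the exponential sum and using $te^{-t/L}\le L$ gives
\[
|K(s)|\le\gamma Le^{L-\Lambda\Re s}\qquad(\Re s\ge0).
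\]
If $|s-r|\le r$, the disk of radius $1/L$ about $s+1/L$ lies in the closed unit disk about $1$. Cauchy's estimate for $Q-1$ then gives $|K(s)|\le\gamma L$.

Apply Lemma~\ref{lem:strip} with $d=r$ and $\sigma=\Lambda$. For real $0<x<1/2$, Eq.~\eqref{eq:Hshift} yields
\[
|K(r/x)|\le\gamma L\exp\big[(1-2x)L-\pi r\Lambda\cot\pi x\big]\le\gamma Le^{H+1}.
\]
Together with the bound on the disk, this shows that $|Q'(s)|\le\gamma Le^{H+1}$ for all real $s\ge1$. Equation~\eqref{eq:Q} gives $Q(1)=1$ and $|Q(L^2)|\le\gamma$. Integrating from $1$ to $L^2$,
\[
1\le\gamma+\gamma L^3e^{H+1}<4\gamma L^3e^H=1,
\]
a contradiction.
\end{proof}

\subsection{A matching bound for every response}

The upper bound applies the same lemma, with $\sigma$ negative, to the Laplace transform of the observable part of a response.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:modulus}]
We first prove that, for $a\in\calA$,
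\begin{equation}\label{eq:interval}
|f_a|\le\eps\text{ on }[\Lambda,\Lambda+L^2]
\quad\Longrightarrow\quad|a_0|\le21L^3e^{-H}.
\end{equation}

\emph{Step 1: parameters.}
Put $\Lambda'=\Lambda/r$. Let $x$ be the larger of $1/L$ and the maximizer defining $H(\Lambda',L)$, and set
\[
h=(1-2x)L-\pi\Lambda'\cot\pi x .
\]
Raising the maximizer to $1/L$ lowers the bracket by at most $2$. Equation~\eqref{eq:Hshift}, applied at rate $\Lambda'$, therefore gives $h\ge H-3$. Since $e^3<21$, it suffices to show $|a_0|\le L^3e^{-h}$.

We may assume $L^3e^{-h}<1$, because $|a_0|\le1$. Then $h>1$. This implies $1-2x\ge1/L$ and $H(\Lambda',L)>0$, so that $\Lambda'<2L/\pi^2<L/4$.

\emph{Step 2: transforms.}
Consider the damped response
\[
g(t)=e^{-t/L}f_a(rt)=\sum_{k\ge0}a_kr^kp_k(t).
\]
It satisfies $|g(t)|\le e^{-t/L}$ for all $t\ge0$, and $|g(t)|\le\eps e^{-t/L}$ for $\Lambda'\le t\le L^2$. Hence $\int_{\Lambda'}^\infty|g|\le2L\eps$. Define
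\[
G(s)=\sum_{k\ge0}\frac{a_kr^k}{(1-s)^{k+1}},\qquad
P(s)=\int_0^{\Lambda'}e^{st}g(t)\,dt,\qquad K=G-P .
\]
The function $P$ is entire. The function $G$ is holomorphic for $|s-1|>r$, and $|G|\le L$ for $|s-1|\ge1$. On the imaginary axis, termwise integration gives $G(s)=\int_0^\infty e^{st}g(t)\,dt$, so $|K|\le2L\eps$ there. Moreover, $K(s)e^{-\Lambda's}$ is bounded on $\Omega_1$.

\emph{Step 3: a contour on which $K$ is small.}
Put $b=\max\{2L,\max_{|s-1|=1}|K(s)|\}$. Let $\Gamma$ be the positively oriented circle $|s-\rho|=\rho$, where $\rho=1/(2x)\in(1,L/2]$. Every nonzero point of $\Gamma$ has $\Re(1/s)=x$. Apply Lemma~\ref{lem:strip} with $d=1$, $\sigma=-\Lambda'$, $A_0=b\eps$ and $A_1=b$. By Eq.~\eqref{eq:cot}, $\Re\cot\pi(x+iy)\le\cot\pi x$. Using continuity at $s=0$, we obtain
\begin{equation}\label{eq:contour}
\max_\Gamma|K|\le be^{-h}.
\end{equation}
The function $G$ is holomorphic on and outside $\Gamma$, and $G(s)=-a_0/s+O(|s|^{-2})$ at infinity. Cauchy's formulas therefore give
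\begin{equation}\label{eq:cauchy}
a_0=-\frac1{2\pi i}\oint_\Gamma K(w)\,dw,
\qquad
P(s)=-\frac1{2\pi i}\oint_\Gamma\frac{K(w)}{w-s}\,dw\quad(s\text{ inside }\Gamma).
\end{equation}

\emph{Step 4: the constant $b$.}
Let $|s-1|=1$ and $\xi=\Re s$. If $\xi\le4/L$, then $|P(s)|\le\Lambda'e^{\Lambda'\xi}\le eL/4<L$. If $\xi>4/L$, the identity $|s|^2=2\xi$ gives $\rho^2-|s-\rho|^2=2(\rho-1)\xi>0$. The point $s$ then lies inside $\Gamma$, at distance
\[
\rho-|s-\rho|\ge\frac{2(\rho-1)\xi}{2\rho}=(1-2x)\xi\ge\frac4{L^2}
\]
from it. Equations~\eqref{eq:contour} and \eqref{eq:cauchy} give $|P(s)|\le\rho\,be^{-h}L^2/4\le b/8$.

Consequently $|K|\le\max\{2L,L+b/8\}$ on $|s-1|=1$, which forces $b=2L$. The first formula in Eq.~\eqref{eq:cauchy} now gives $|a_0|\le\rho\,be^{-h}\le L^2e^{-h}$. This proves Eq.~\eqref{eq:interval}.

\emph{Step 5: finitely many scales.}
Suppose only that $|f_a|\le\eps$ at the $q=\lceil3L^2\rceil$ Chebyshev nodes. Differentiating $f_a$ replaces $a_k$ by $a_{k+1}-a_k$, so $|f_a^{(q)}|\le2^q$ for $t\ge0$. The interpolation remainder on $[\Lambda,\Lambda+L^2]$ is therefore at most
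\[
\frac{2^q}{q!}\cdot2\Big(\frac{L^2}4\Big)^q\le2\Big(\frac e6\Big)^q\le\eps .
\]
The Lebesgue constant of these nodes is at most $1+(2/\pi)\log q$ \cite{Rivlin1990}. Thus $|f_a|\le[2+(2/\pi)\log q]\eps\le2L\eps$ on the whole interval. Applying Eq.~\eqref{eq:interval} to $a/(2L)$ completes the proof of the proposition and of Theorem~\ref{thm:main}.
\end{proof}

\section{Sampling cost and comparison with PEC}
\label{sec:cost}

Fix $n\ge2$ and $0<\alpha\le1/8$, and let $\calT=[\Lambda,\infty)$. Write $B^\star$ for the least budget with $R(B,n,\Delta)\le\alpha$.

\begin{corollary}[Optimal shot budget]\label{cor:cost}
For fixed $0<\Delta\le2$ and $\Lambda\to\infty$,
\begin{equation}\label{eq:pi2}
\log B^\star=\pi^2\Lambda+O(\Lambda^{1/3}\log^{2/3}\Lambda).
\end{equation}
For fixed $\Lambda>0$ and $\ell=\log(1/\Delta)\to\infty$,
\begin{equation}\label{eq:smallgap}
\log B^\star=2\ell+4\sqrt{2\Lambda\ell}+O(\log\ell).
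\end{equation}
\end{corollary}

\begin{proof}
Write $2L=\pi^2\Lambda(1+\tau^2)$ with $\tau=\tan\varphi$. For $0\le\tau\le1$, the bound $\arctan y\ge\pi y/4$ on $[0,1]$ gives
\[
H=\pi\Lambda\big[(1+\tau^2)\arctan\tau-\tau\big]
=\pi\Lambda\int_0^\tau2y\arctan y\,dy\ge\Lambda\tau^3 .
\]
With $\tau^3=5(\log\Lambda)/\Lambda$, Theorem~\ref{thm:main} gives $\Delta^\star=O(1/\Lambda)$. This proves the upper bound in Eq.~\eqref{eq:pi2}.

For the lower bound, Lemma~\ref{lem:fullgap} in Appendix~\ref{app:fullgap} provides a response with $f(0)=1$ and $|f|\le e^{-L}$ on $\calT$, where $2L=\pi^2\Lambda-8\pi^2\Lambda^{1/3}\log^{2/3}\Lambda$. Give two candidates the responses $f$ and $-f$ in either order, and give all others the constant response $1$. Success requires identifying the order. For large $\Lambda$, Eq.~\eqref{eq:kl} gives risk at least $\frac14\exp(-3Be^{-2L})$. This exceeds $1/8$ when $B\le e^{2L}/5$.

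Finally, $1/x-2\le\pi\cot\pi x\le1/x$ on $(0,1/2]$. For fixed $\Lambda$, Eq.~\eqref{eq:H} thus gives $H=L-2\sqrt{2\Lambda L}+O(1)$. By Theorem~\ref{thm:main},
\[
\log(1/\Delta^\star)=\big(\sqrt L-\sqrt{2\Lambda}\big)^2+O(\log L).
\]
Solving for $2L$ and using the monotonicity of the risk in $B$ proves Eq.~\eqref{eq:smallgap}.
\end{proof}

Equation~\eqref{eq:smallgap} shows that no ZNE policy has a bounded overhead over the noiseless cost $\Delta^{-2}$, at any positive noise rate. The optimal overhead grows faster than every power of $\log(1/\Delta)$ and more slowly than every positive power of $1/\Delta$.

\paragraph{Pauli noise.}
Appendix~\ref{app:pauli} realizes the hard responses on polynomially many qubits in $L$, with known independent bit flips as the only noise. Equations~\eqref{eq:main} and \eqref{eq:smallgap}, and Eq.~\eqref{eq:pi2} for $\Delta\le1$, therefore also hold within the class of Pauli--Lindblad circuits. They remain valid if the policy sees every measured bit.

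\paragraph{The ZNE--PEC separation.}
For known Pauli--Lindblad noise of total rate $\Lambda$ and ideal Pauli corrections, PEC gives unbiased single-shot estimates bounded by $e^{2\Lambda}$ \cite{vandenBerg2023}. Median elimination then selects a candidate with $O(ne^{4\Lambda}\Delta^{-2}\log(1/\alpha))$ shots. At a fixed gap $\Delta\le1$, the worst-case cost of every ZNE policy exceeds this budget by a factor of at least
\[
e^{(\pi^2-4-o(1))\Lambda}.
\]
The hard instances share one noise model, so revealing that model to the ZNE policy does not help. The separation comes from the operations used: PEC inserts and records individual faults, whereas ZNE controls only their mean number. The PEC count excludes the cost of learning the noise.

\section{Limits of odd integer scaling}
\label{sec:odd}

Idealized folding of whole circuits supplies only the scales $\lambda=1,3,5,\ldots$ \cite{GiurgicaTiron2020}. Under this restriction, the example in the introduction lies exactly at a threshold.

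\begin{proposition}[Odd-scale threshold]\label{prop:odd}
Let $\calT=\{\Lambda,3\Lambda,5\Lambda,\ldots\}$ and $0<\Delta\le2$. If $\Lambda\ge\pi/2$, then $R(B,2,\Delta)=1/2$ for every $B$. If $\Lambda<\pi/2$, then $R(B,2,\Delta)$ decays exponentially in $B$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:exact}, it suffices to decide when $\mu(\Delta/2)=0$. If $\Lambda\ge\pi/2$, put $\theta=\pi/(2\Lambda)\le1$ and $a_k=\Re[(i\theta)^k]$. Then $a_0=1$, and $f_a(t)=e^{-t}\cos\theta t$ vanishes on $\calT$.

If $\Lambda<\pi/2$, suppose that $f_a$ vanishes on $\calT$. With $t=\Lambda(2z+1)$, the function $e^tf_a(t)=\sum_ka_kt^k/k!$ is entire in $z$, of exponential type at most $2\Lambda<\pi$. Carlson's theorem states that such a function is identically zero if it vanishes at $z=0,1,2,\ldots$ \cite[Ch.~9]{Boas1954}. Hence $a_0=0$. Since the minimum in Eq.~\eqref{eq:moduli} is attained, $\mu(\Delta/2)>0$.
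\end{proof}

This threshold concerns the full class in Eq.~\eqref{eq:noise}. Its witness uses phase-gate faults, and we do not claim exact non-identifiability under Pauli noise.

\section{Discussion}

The optimal design imposes no Richardson constraints. It accepts residual bias as long as that bias cannot reverse a gap of size $\Delta$, and it maximizes the remaining margin per shot. For two candidates, neither nonlinear fitting nor adaptive scales improve on it in the worst case. For many candidates, adaptivity is used only to eliminate candidates, and the distribution of scales stays fixed.

On a given instance, lower mean-squared error can accompany higher decision risk \cite{Scavino2026}. Proposition~\ref{prop:many} complements that observation. Once each task is optimized in the worst case, estimation error and decision resolution are governed by the same function $\omega$.

The results have a definite scope. They assume exact uniform amplification of noise of the form \eqref{eq:noise}, which excludes coherent over-rotation and untwirled amplitude damping. The lower bounds are worst-case statements, and the hard circuits concentrate their noise in one layer. Additional structure, such as a single exponential response or a small light cone, can reduce the cost substantially. Powers of $\log N$ remain between the two sides of Eq.~\eqref{eq:main}, so at small budgets the linear program is more informative than the closed formula. We count shots. Charging $\lambda$ for a shot at scale $\lambda$ multiplies our upper bounds by at most $1+L^2/\Lambda$ and leaves both expansions in Corollary~\ref{cor:cost} unchanged.

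\section{Conclusion}

A bound on the expected number of faults is enough to design a minimax-optimal ZNE decision. The design comes from one linear program, and its two-candidate risk is exact at every budget. The attainable resolution and accuracy follow the explicit exponent in Eq.~\eqref{eq:kappa}. For a fixed gap, the optimal cost has exponent $\pi^2\Lambda$, compared with $4\Lambda$ for PEC under known Pauli noise.

\appendix

\section{A hard response with the largest ideal value}
\label{app:fullgap}

Below the threshold $2L=\pi^2\Lambda$, Proposition~\ref{prop:modulus} gives a hard response with ideal value at least $1/(4L^3)$. Slightly further below it, the ideal value can be one.

\begin{lemma}\label{lem:fullgap}
Let $\Lambda\ge27$ and $2L=\pi^2\Lambda-8\pi^2\Lambda^{1/3}\log^{2/3}\Lambda$. There is $a\in\calA$ with $a_0=1$ and $|f_a(t)|\le e^{-L}$ for all $t\ge\Lambda$.
\end{lemma}

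\begin{proof}
Otherwise $\mu(1)>e^{-L}$, and there is an entire function $Q$ satisfying Eq.~\eqref{eq:Q} with $\gamma=1$. Put $\rho=\frac12[(\log\Lambda)/\Lambda]^{1/3}\le1/4$, so that $2L=\pi^2\Lambda(1-32\rho^2)$. On $|v|\le\rho$, define
\[
U(v)=\tfrac12Q\Big(\frac1{1/2-v}\Big).
\]
If $\Re v\le0$, the argument of $Q$ lies in the disk $|s-1|\le1$, so $|U(v)|\le1$. If $v=\xi+iy$ with $\xi>0$, Lemma~\ref{lem:strip} with $d=1$, $\sigma=\Lambda$, $A_0=2e^L$ and $A_1=2$ gives
\[
\log|U(v)|\le2L\xi-\pi\Lambda\Re\tan\pi v .
\]
The Taylor coefficients of the tangent are nonnegative, so $|\tan\pi v|\le\tan\pi\rho\le4\rho$ on this disk. Since $\tan(i\pi y)$ is imaginary,
\[
\Re\tan\pi v=\pi\int_0^\xi\Re\big[1+\tan^2\pi(\xi'+iy)\big]\,d\xi'\ge\pi\xi(1-16\rho^2).
\]
Combining the two cases gives $\log|U(v)|\le-16\pi^2\Lambda\rho^2\max\{\Re v,0\}$ for $|v|\le\rho$.

The function $\log|U|$ is subharmonic, and the Poisson kernel of the disk at $-\rho/2$ is at least $1/3$. Hence
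\[
\log|U(-\rho/2)|\le-\frac{16\pi^2\Lambda\rho^3}{3}\cdot\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\cos\theta\,d\theta
=-\frac{2\pi}3\log\Lambda<-2\log\Lambda .
\]
However, $v=-\rho/2$ corresponds to $s=2/(1+\rho)$. There the second bound in Eq.~\eqref{eq:Q} gives
\[
|U(-\rho/2)|\ge\frac{1-|s-1|}2=\frac\rho{1+\rho}\ge\frac25\Lambda^{-1/3}>\Lambda^{-2},
\]
a contradiction.
\end{proof}

\section{Realization with independent bit flips}
\label{app:pauli}

\begin{proposition}[Pauli realization]\label{prop:pauli}
Let $L\ge2$, $r=1-1/L$, $J=\lceil L^2\rceil$ and $M=16J^2$. Suppose $a\in\calA$ and $|f_a|\le e^{-L}$ on $[r\Lambda,\infty)$. There is a circuit on $M+1$ qubits whose only noise is independent bit flips of rate $\Lambda/M$ on $M$ of them, and whose output qubit has a response $f$ with
\[
f(0)=a_0/2,\qquad |f(t)|\le4e^{-L}\quad(t\ge\Lambda).
\]
The other measured bits are uniform and independent of the output. Every multiple $\theta f$ with $|\theta|\le1$, and every constant response in $[-1,1]$, is realized in the same way.
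\end{proposition}

\begin{proof}
Prepare $M$ qubits in $|0\rangle$ and apply the noise. Controlled on their Hamming weight $w$, rotate the output qubit so that $\langle Z\rangle=y_w$, for numbers $y_w\in[-1,1]$ chosen below. Apply Hadamard gates to the $M$ qubits and measure all qubits. Given the faults, the state is a product and those $M$ outcomes are uniform. They are therefore independent of the output. Rescaling $y$, or taking it constant, gives the last assertion.

Each fault flips a uniformly random qubit. After $k$ faults the weight is $W_k=k-2d_k$, where $d_k$ counts the downward steps. Each of the first $J$ steps is downward with conditional probability at most $J/M$. Since $r\ge1/2$, for $k\le J$ we have
\begin{equation}\label{eq:urn}
\Prob[d_k=0]\ge\frac{15}{16},\qquad
\E r^{-2d_k}\le\Big(1+\frac{3J}M\Big)^J\le e^{3/16}.
\end{equation}
Set $y_w=0$ for $w>J$. Define $y_0,\ldots,y_J$ by the triangular system $\E y_{W_k}=a_kr^k/2$, $0\le k\le J$. If $|y_w|\le r^w$ for all $w<k$, then Eq.~\eqref{eq:urn} gives
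\[
\tfrac{15}{16}|y_k|\le r^k\big(\tfrac12+e^{3/16}-\tfrac{15}{16}\big)<\tfrac{15}{16}r^k .
\]
By induction, $|y_w|\le r^w$ for all $w$.

For $k>J$, choose $k_0\in\{J-1,J\}$ with $k-k_0$ even. Run two copies of the weight chain for $k_0$ steps, starting from $0$ and from $W_{k-k_0}$, and merge them if they meet. Their difference is even and changes by at most two per step, so they cannot cross. Thus $W_k$ stochastically dominates $W_{k_0}$, and
\[
|\E y_{W_k}|\le\E r^{W_{k_0}}\le e^{3/16}r^{J-1}\le\tfrac52e^{-L},
\]
where we used $r^J\le e^{-L}$.

The sequence $\E y_{W_k}$ therefore differs from $a_kr^k/2$ by at most $3e^{-L}$ in every coordinate, and the two agree at $k=0$. The latter sequence has response $e^{-t/L}f_a(rt)/2$, whose modulus is at most $e^{-L}/2$ for $t\ge\Lambda$. This proves the claim.
\end{proof}

To transfer the lower bound in Theorem~\ref{thm:main}, apply Proposition~\ref{prop:modulus} at rate $r\Lambda$ and take $\theta=1/20$ above. By Eq.~\eqref{eq:Hshift}, the resulting response has ideal value at least $e^{-H(\Lambda,L)-1}/(160L^3)$, and its noisy values are at most $e^{-L}/5$ in modulus. The lower-bound arguments of Proposition~\ref{prop:many} use only this response, its negative and zero.

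To transfer Eq.~\eqref{eq:pi2}, apply Lemma~\ref{lem:fullgap} at rate $\Lambda-1$. For large $\Lambda$, its parameter satisfies $L\ge\Lambda$, so $r\Lambda\ge\Lambda-1$. Proposition~\ref{prop:pauli} then gives two candidates with ideal values $\pm1/2$ and noisy values at most $4e^{-L}$ in modulus. The argument of Corollary~\ref{cor:cost} applies for every $\Delta\le1$.

\begin{thebibliography}{99}\small

\bibitem{Temme2017} K.~Temme, S.~Bravyi and J.~M. Gambetta, Error mitigation for short-depth quantum circuits, \emph{Phys. Rev. Lett.} \textbf{119}, 180509 (2017).

\bibitem{LiBenjamin2017} Y.~Li and S.~C. Benjamin, Efficient variational quantum simulator incorporating active error minimization, \emph{Phys. Rev. X} \textbf{7}, 021050 (2017).

\bibitem{Cai2023} Z.~Cai et al., Quantum error mitigation, \emph{Rev. Mod. Phys.} \textbf{95}, 045005 (2023).

\bibitem{Scavino2026} V.~Scavino Alfaro, Accuracy, decision risk, and sampling cost in quantum error mitigation, arXiv:2607.02888 (2026).

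\bibitem{Scavino2026Validation} V.~Scavino Alfaro, Decision-aware validation of zero-noise extrapolation in QAOA optimization landscapes, arXiv:2610.33386 (2026).

\bibitem{Krebsbach2022} M.~Krebsbach, B.~Trauzettel and A.~Calzona, Optimization of Richardson extrapolation for quantum error mitigation, \emph{Phys. Rev. A} \textbf{106}, 062436 (2022).

\bibitem{Mohammadipour2025} P.~Mohammadipour and X.~Li, Direct analysis of zero-noise extrapolation: polynomial methods, error bounds, and simultaneous physical--algorithmic error mitigation, \emph{Quantum} (2025), arXiv:2502.20673.

\bibitem{Scavino2026Boundary} V.~Scavino Alfaro, A finite-shot mean-squared-error boundary for Richardson zero-noise extrapolation, arXiv:2605.08251 (2026).

\bibitem{Li2026} H.~Li, Risk-adaptive higher-order correction for finite-shot zero-noise extrapolation, arXiv:2612.16391 (2026).

\bibitem{Kumar2026} A.~Kumar, arXiv:2610.28705 (2026).

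\bibitem{Cai2021} Z.~Cai, Multi-exponential error extrapolation and combining error mitigation techniques for NISQ applications, \emph{npj Quantum Inf.} \textbf{7}, 80 (2021).

\bibitem{Takagi2022} R.~Takagi, S.~Endo, S.~Minagawa and M.~Gu, Fundamental limits of quantum error mitigation, \emph{npj Quantum Inf.} \textbf{8}, 114 (2022).

\bibitem{Takagi2023} R.~Takagi, H.~Tajima and M.~Gu, Universal sampling lower bounds for quantum error mitigation, \emph{Phys. Rev. Lett.} \textbf{131}, 210602 (2023).

\bibitem{Tsubouchi2023} K.~Tsubouchi, T.~Sagawa and N.~Yoshioka, Universal cost bound of quantum error mitigation based on quantum estimation theory, \emph{Phys. Rev. Lett.} \textbf{131}, 210601 (2023).

\bibitem{Quek2024} Y.~Quek, D.~Stilck Fran\c{c}a, S.~Khatri, J.~J. Meyer and J.~Eisert, Exponentially tighter bounds on limitations of quantum error mitigation, \emph{Nat. Phys.} \textbf{20}, 1648 (2024).

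\bibitem{Donoho1994} D.~L. Donoho, Statistical estimation and optimal recovery, \emph{Ann. Statist.} \textbf{22}, 238 (1994).

\bibitem{GJN2015} A.~Goldenshluger, A.~Juditsky and A.~Nemirovski, Hypothesis testing by convex optimization, \emph{Electron. J. Stat.} \textbf{9}, 1645 (2015).

\bibitem{Elfving1952} G.~Elfving, Optimum allocation in linear regression theory, \emph{Ann. Math. Statist.} \textbf{23}, 255 (1952).

\bibitem{EvenDar2006} E.~Even-Dar, S.~Mannor and Y.~Mansour, Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems, \emph{J. Mach. Learn. Res.} \textbf{7}, 1079 (2006).

\bibitem{Mannor2004} S.~Mannor and J.~N. Tsitsiklis, The sample complexity of exploration in the multi-armed bandit problem, \emph{J. Mach. Learn. Res.} \textbf{5}, 623 (2004).

\bibitem{PSW2017} Y.~Polyanskiy, A.~T. Suresh and Y.~Wu, Sample complexity of population recovery, arXiv:1702.05574 (2017).

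\bibitem{PW2019} Y.~Polyanskiy and Y.~Wu, Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens, arXiv:1902.05616 (2019).

\bibitem{Demanet2019} L.~Demanet and A.~Townsend, Stable extrapolation of analytic functions, arXiv:1605.09601 (2016).

\bibitem{Batenkov2019} D.~Batenkov, L.~Demanet and H.~N. Mhaskar, Stable soft extrapolation of entire functions, arXiv:1806.09749 (2018).

\bibitem{Sion1958} M.~Sion, On general minimax theorems, \emph{Pacific J. Math.} \textbf{8}, 171 (1958).

\bibitem{Lattimore2020} T.~Lattimore and C.~Szepesv\'ari, \emph{Bandit Algorithms} (Cambridge University Press, 2020).

\bibitem{Ransford1995} T.~Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).

\bibitem{Rivlin1990} T.~J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed. (Wiley, 1990).

\bibitem{vandenBerg2023} E.~van den Berg, Z.~K. Minev, A.~Kandala and K.~Temme, Probabilistic error cancellation with sparse Pauli--Lindblad models on noisy quantum processors, \emph{Nat. Phys.} \textbf{19}, 1116 (2023).

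\bibitem{GiurgicaTiron2020} T.~Giurgica-Tiron, Y.~Hindy, R.~LaRose, A.~Mari and W.~J. Zeng, Digital zero noise extrapolation for quantum error mitigation, in \emph{IEEE International Conference on Quantum Computing and Engineering}, 306 (2020).

\bibitem{Boas1954} R.~P. Boas, \emph{Entire Functions} (Academic Press, 1954).

\end{thebibliography}

\end{document}
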